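# Two-sided Gaussian bounds for stochastic heat and wave equations with Dini coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Nualart and Quer-Sardanyons proved two-sided Gaussian bounds for the one-point density of the stochastic heat equation with $C_b^\infty$ coefficients. We prove such bounds for a Dini continuous diffusion coefficient and any bounded predictable drift, under Dalang's condition alone. The result covers systems and the wave equation in dimensions $d\le3$, and gives the optimal range of variances. For the heat equation with white or Riesz noise we prove two-sided bounds for every finite-dimensional distribution, uniformly as the space-time points merge. As an application, points are polar in the critical dimension.

## 1. Setting and results

Let $W$ consist of $k$ independent Gaussian noises on $[0,T]\times\mathbb R^d$ with covariance $\delta(t-s)f(x-y)$. Here $f\neq0$ is a nonnegative measure, the Fourier transform of a nonnegative measure $\mu$ satisfying Dalang's condition
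$$\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty .$$
Put $\|\varphi\|_{\mathcal H}^2=\int|\hat\varphi|^2d\mu$, also for vector-valued $\varphi$. We regard $W$ as a cylindrical Wiener process for a filtration $(\mathcal F_t)$ satisfying the usual conditions; see [D, DQ].

Let $\Gamma_t$ be the fundamental solution of $\partial_t-\Delta$ (any $d$) or of $\partial_t^2-\Delta$ ($d\le3$). It is a nonnegative measure, which we write as a function. Set
$$\Phi(t)=\int_0^t\|\Gamma_r\|_{\mathcal H}^2\,dr<\infty .$$
Let $u$ be any predictable $\mathbb R^k$-valued field such that, for each $(t,x)$, almost surely
$$u(t,x)=m(t,x)+\int_0^t\!\!\int\Gamma_{t-r}(x-y)\big[\sigma(r,y,u(r,y))\,W(dr,dy)+b(r,y)\,dy\,dr\big].\tag{1}$$
The deterministic Borel function $m$ is the contribution of the initial data. Our estimates apply to every solution, weak or strong, and do not use uniqueness. We assume:

**(A1)** $\sigma$ is Borel with values in the $k\times k$ matrices, its operator norm is at most $\sqrt\Lambda$, and
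$$\zeta^T\sigma(r,y,z)\sigma(r,y',z')^T\zeta\ge\lambda|\zeta|^2\qquad\text{with }\lambda>0.$$
For space-time white noise ($d=1$, $\mathcal H=L^2$) this is required only when $(y,z)=(y',z')$.

**(A2)** $\|\sigma(r,y,z)-\sigma(r,y,z')\|\le\omega(|z-z'|)$, where $\omega$ is concave and nondecreasing, $\omega(0)=0$, and $\int_0^1\omega(r)\,dr/r<\infty$.

**(A3)** $b$ is a predictable random field with $|b|\le K$. For example, $b$ may be any bounded Borel function of $u$.

For a bounded continuous scalar $\sigma(z)$, (A1) is the usual condition $|\sigma|\ge c>0$. Every bounded Hölder function satisfies (A2). We call $d,k,T,\mu,\lambda,\Lambda,\omega,K$ the *data*. We write $\gamma_S$ for the centred Gaussian law with covariance $S$, and $g_S$ for its density.

### Previous results

*One point.* Kohatsu-Higa [K] proved a Gaussian lower bound for the heat equation with space-time white noise. E. Nualart and Quer-Sardanyons [NQ, Theorem 1.1] proved two-sided bounds for the scalar heat equation under Dalang's condition, with $\sigma,b\in C_b^\infty$. Their variances are unspecified multiples of $\Phi(t)$, and their upper bound has $|y-m|-cT$ in place of $|y-m|$. Shi and Sun [SS] treated systems satisfying (A1), with $C^\infty$ coefficients and stronger conditions on the noise. Both [NQ] and [SS] point out that their lower bound argument does not apply to the wave equation. For that equation, upper bounds are in [Q], and two-sided bounds for additive noise are in [DNQ]. For non-smooth coefficients, the freezing method of [FP, SSü] gives existence and Besov regularity of densities.

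*Several points.* For white noise and $C_b^\infty$ coefficients, Dalang and Pu [DP] proved the sharp two-point *upper* bound, improving [DKN1]. Two-point upper bounds for Riesz noise are in [DKN2]. Chen, Hu and D. Nualart [CHN] proved smoothness and strict positivity of joint densities in dimension one. I know of no earlier matching lower bound for two points, and no uniform Gaussian bound for three or more points, even for smooth nonconstant $\sigma$.

### New results

**Theorem 1.** Assume (A1)–(A3), for the heat or the wave equation. Let $0<\kappa<\lambda$ and $A>\Lambda$. For every $(t,x)\in(0,T]\times\mathbb R^d$, the vector $u(t,x)$ has a continuous density $p_{t,x}$, and for all $y\in\mathbb R^k$,
$$C^{-1}g_{\kappa\Phi(t)I}\big(y-m(t,x)\big)\le p_{t,x}(y)\le C\,g_{A\Phi(t)I}\big(y-m(t,x)\big).\tag{2}$$
The constant $C$ depends only on $\kappa$, $A$ and the data.

The examples $\sigma=\sqrt\lambda I$ and $\sigma=\sqrt\Lambda I$, with a constant drift $b\ne0$, show that neither $\kappa=\lambda$ nor $A=\Lambda$ can be allowed.

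**Theorem 2.** Assume (A1)–(A3) for the heat equation. Suppose that $f(x)=|x|^{-\beta}$ with $0<\beta<\min(2,d)$, or that $W$ is space-time white noise, in which case put $\beta=d=1$. For every $n$ there are $\kappa,A,C>0$, depending only on $n$ and the data, with the following property.

Take any distinct points $(t_i,x_i)\in(0,T]\times\mathbb R^d$, $i\le n$. Let $\Sigma$ be the covariance matrix of $(v(t_i,x_i))_i$, where $v$ solves (1) with $\sigma=I$ and $m=b=0$. Then $(u(t_i,x_i)-m(t_i,x_i))_i$ has a density $p$ on $\mathbb R^{nk}$, and
$$C^{-1}g_{\kappa\Sigma}\le p\le C\,g_{A\Sigma}\qquad\text{a.e.}\tag{3}$$
For white noise, any $\kappa<\lambda$ and $A>\Lambda$ may be used, with $C$ depending also on them.

No separation of the points is required, and the times may differ.

**Corollary 3.** In the setting of Theorem 2, let $\sigma=\sigma(z)$ be Hölder continuous and let $m(t,\cdot)=\Gamma_t*u_0$ with $u_0$ bounded. If $k=(4+2d)/(2-\beta)$, then for every $z\in\mathbb R^k$ the continuous version of $u$ almost surely does not take the value $z$ on $(0,T)\times\mathbb R^d$.

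This is the critical dimension left open in [DKN1, DKN2]. For white noise, polarity of almost all points is proved in [DMX2], and polarity of all points, without drift, is the main result of the preprint [LX]. The case we claim as new is Riesz noise.

**Proposition 4.** Let $\omega$ be any concave modulus of continuity that fails the Dini condition. There is a scalar heat equation satisfying all the other assumptions for which (2) fails for every choice of $\kappa,A,C>0$.

The example has a time-dependent $\sigma$ and spatially constant noise. We do not claim that the Dini condition is necessary for each particular noise.

**Method.** We use no Malliavin calculus. We use the stopped integrals of [K, NQ] and freeze coefficients as in [FP], but at infinitely many scales. The errors are summed as in Levi's parametrix method, with the conditional expectation of the remaining quadratic variation as the frozen covariance.

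Throughout, $|\theta|_Q^2=\theta^TQ\theta$ and
$$\|Y\|_{q,s}=\operatorname{ess\,sup}\mathbb E[|Y|^q\mid\mathcal F_s]^{1/q}=\sup_{G\in\mathcal F_s,\ \mathbb P(G)>0}\mathbb E[|Y|^q\mid G]^{1/q}.$$

## 2. A density estimate for semimartingales

Let $s=s_0<s_1<\cdots\uparrow s_\infty=t$, and write $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{s_i}]$. Let $X=M+D$, where $M$ is a continuous $\mathbb R^N$-valued martingale on $[s,t]$, $D$ is continuous and adapted, and $M_s=D_s=0$. Put $B_{ij}=\langle M\rangle_{s_j}-\langle M\rangle_{s_i}$.

Fix $0<\lambda\le\Lambda<A$, and fix $q\ge2$ whose conjugate exponent satisfies $q'\Lambda<A$. Let $Q_i$ be deterministic positive definite matrices decreasing to $Q_\infty=0$, with
$$Q_{i+1}\ge\rho Q_i,\qquad\rho=1-\lambda/(2\Lambda).\tag{4}$$

**Proposition 5.** Suppose that for $0\le i<j\le\infty$ and $\theta\in\mathbb R^N$:

- (a) $\lambda(Q_i-Q_j)\le B_{ij}\le\Lambda(Q_i-Q_j)$;
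- (b) $\|\theta^T(B_{ij}-\mathbb E_iB_{ij})\theta\|_{q,s_i}\le\varepsilon_i|\theta|^2_{Q_i-Q_j}$;
- (c) $|\theta\cdot(D_{s_{i+1}}-D_{s_i})|\le\varepsilon_i|\theta|_{Q_i-Q_{i+1}}$,

where the $\varepsilon_i$ are numbers with $\varepsilon:=\sum_i\varepsilon_i\le\bar\varepsilon<\infty$. Then $X_t$ has a continuous density $p$, and
$$c_0\,g_{\lambda Q_0}-C\varepsilon\,g_{AQ_0}\le p\le Cg_{AQ_0},\qquad c_0=(\lambda/\Lambda)^{N/2},\tag{5}$$
with $C=C(N,\lambda,\Lambda,A,q,\bar\varepsilon)$. The same bounds hold almost surely, as inequalities between measures, for the conditional law of $X_t$ given $\mathcal F_s$.

*Proof.* For $j\le\infty$ and finite $i\le j$, define
$$S_i=S_i^j=AQ_j+\mathbb E_iB_{ij}.$$
By (a), $\lambda Q_i\le S_i\le AQ_i$.

**Step 1.** We show that for $i<j$,
$$\big|\mathbb E_i\,g_{S_{i+1}}(y-X_{s_{i+1}})-g_{S_i}(y-X_{s_i})\big|\le C\varepsilon_i\,g_{AQ_i}(y-X_{s_i}).\tag{6}$$
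Only finitely many random vectors and matrices occur here, so we compute under their regular conditional law given $\mathcal F_{s_i}$. In particular, $x=y-X_{s_i}$ and $S_i$ are constants. The almost sure relations below hold simultaneously for rational $\theta,\xi$, and hence for all $\theta,\xi$ by continuity.

Write $\Delta$ for increments over $[s_i,s_{i+1}]$, and put $B=B_{i,i+1}$ and $\Pi=Q_i-Q_j$. For $\theta\in\mathbb R^N$ and $z=\theta+\mathrm i\xi$, Fourier inversion gives
$$g_S(x)=(2\pi)^{-N}\int e^{-z\cdot x+z^TSz/2}\,d\xi .$$
Set
$$w_1=z\cdot\Delta X+\tfrac12z^TS_{i+1}z,\qquad w_0=z\cdot\Delta M+\tfrac12z^T(S_i-B)z .$$
Since $B$ is bounded, the complex exponential martingale gives $\mathbb E_ie^{w_0}=e^{z^TS_iz/2}$. So the left side of (6) is at most
$$(2\pi)^{-N}e^{-\theta\cdot x}\int\mathbb E_i|e^{w_1}-e^{w_0}|\,d\xi.\tag{7}$$

We have $S_{i+1}+B-S_i=\mathbb E_{i+1}[B_{ij}-\mathbb E_iB_{ij}]$. Hence (b), polarization, Jensen's inequality and (c) give
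$$\|w_1-w_0\|_{q,s_i}\le C\varepsilon_i\big(1+|\theta|_\Pi^2+|\xi|_\Pi^2\big).$$
By (a) and (4), $B\le\frac\lambda2Q_i$. So both $S_i-B$ and $S_{i+1}$ are at least $\frac\lambda2Q_i$. Both $S_i$ and $S_{i+1}+B$ are at most $AQ_j+\Lambda\Pi$. With $L=\exp(\theta\cdot\Delta M-\frac12\theta^TB\theta)$, it follows that
$$\max(|e^{w_0}|,|e^{w_1}|)\le L\exp\Big(\bar\varepsilon|\theta|_\Pi+\tfrac A2|\theta|^2_{Q_j}+\tfrac\Lambda2|\theta|_\Pi^2-\tfrac\lambda4|\xi|_{Q_i}^2\Big).$$
Also $\|L\|_{q',s_i}\le\exp\big(\frac12(q'-1)\Lambda|\theta|_\Pi^2\big)$.

Now use $|e^{w_1}-e^{w_0}|\le|w_1-w_0|\max(|e^{w_0}|,|e^{w_1}|)$ and Hölder's inequality. The gap $A-q'\Lambda>0$ absorbs the polynomial factor in $|\theta|_\Pi$ and the term $\bar\varepsilon|\theta|_\Pi$. Since $Q_j+\Pi=Q_i$, we obtain
$$\mathbb E_i|e^{w_1}-e^{w_0}|\le C\varepsilon_i\exp\Big(\tfrac A2|\theta|^2_{Q_i}-\tfrac\lambda8|\xi|^2_{Q_i}\Big).$$
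Insert this in (7) and take $\theta=(AQ_i)^{-1}x$. This proves (6).

**Step 2.** Let $h_j(y)=\mathbb E\,g_{AQ_j}(y-X_{s_j})$ for finite $j$. Since $S_j^j=AQ_j$, summing (6) over $i<j$ gives
$$h_j(y)\le(A/\lambda)^{N/2}g_{AQ_0}(y)+C\sum_{i<j}\varepsilon_ih_i(y).$$
The discrete Gronwall lemma yields $h_j\le Cg_{AQ_0}$ for all $j$.

**Step 3.** Take $j=\infty$ and put $p_i(y)=\mathbb E\,g_{S_i^\infty}(y-X_{s_i})$. By (6) and Step 2,
$$|p_{i+1}-p_i|\le C\varepsilon_i\,g_{AQ_0}.$$
So the continuous functions $p_i$ converge uniformly to a function $p$ with $|p-p_0|\le C\varepsilon g_{AQ_0}$. The function $p_i$ is the density of $X_{s_i}+(S_i^\infty)^{1/2}G$, where $G$ is an independent standard normal vector. These vectors converge to $X_t$, so $p$ is the density of $X_t$. Since $\lambda Q_0\le S_0^\infty\le\Lambda Q_0$, we have $c_0g_{\lambda Q_0}\le p_0\le Cg_{AQ_0}$. This proves (5).

The hypotheses also hold under $\mathbb P$ conditioned on any non-null event of $\mathcal F_s$. This gives the last assertion. ∎

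## 3. The semimartingale associated with the equation

Let $f_\delta(x)=\int e^{\mathrm i\xi\cdot x-\delta|\xi|^2}\mu(d\xi)$. This is $f$ convolved with a Gaussian, so it is continuous and strictly positive. Let $\nu\ge0$ be a finite measure with $\|\nu\|_{\mathcal H}<\infty$, and let $Z$ be bounded and measurable. Monotone convergence on the Fourier side gives
$$\|Z\nu\|_{\mathcal H}^2=\sup_{\delta>0}\iint Z(y)\cdot Z(y')\,f_\delta(y-y')\,\nu(dy)\nu(dy').\tag{8}$$
Hence $\|Z\nu\|_{\mathcal H}\le\sup|Z|\,\|\nu\|_{\mathcal H}$. For random $Z$ and $q\ge2$, Minkowski's inequality gives
$$\big\|\,\|Z\nu\|_{\mathcal H}\big\|_{q,s}\le\sup_y\|Z(y)\|_{q,s}\,\|\nu\|_{\mathcal H}.\tag{9}$$
The mass of $\Gamma_r$ is $1$ (heat) or $r$ (wave). For $r\le T$, at least half of it lies in a fixed ball. Taking $\delta=1$ in (8) therefore gives
$$\Gamma_r(\mathbb R^d)\le C\|\Gamma_r\|_{\mathcal H},\qquad\Phi(r)\ge cr^3\qquad(0<r\le T).\tag{10}$$
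In particular, $\Phi$ is strictly increasing.

Let $u^s(t,x)$ be the right side of (1) with the time integrals stopped at $s\wedge t$. It is $\mathcal F_s$-measurable. Given points $(t_i,x_i)$, $i\le n$, put
$$X_s=\big(u^s(t_i,x_i)-m(t_i,x_i)\big)_{i\le n}=M_s+D_s,$$
where $M$ is the stochastic integral and $D$ is the drift. For $\theta=(\theta_i)\in(\mathbb R^k)^n$, define $\varphi_r^\theta$ and the matrices $Q(s,t)$ by
$$\varphi_r^\theta=\sum_i\mathbf 1_{r<t_i}\,\theta_i\,\Gamma_{t_i-r}(x_i-\cdot),\qquad|\theta|^2_{Q(s,t)}=\int_s^t\|\varphi_r^\theta\|_{\mathcal H}^2\,dr .$$
With $\sigma_r(y)=\sigma(r,y,u(r,y))$, we have $d\langle\theta\cdot M\rangle_r=\|\sigma_r^T\varphi_r^\theta\|_{\mathcal H}^2\,dr$.

We need the following comparisons for all $\varphi=\varphi_r^\theta$, where $\|\varphi\|_1$ denotes total variation:
$$\lambda_*\|\varphi\|_{\mathcal H}^2\le\|\sigma_r^T\varphi\|_{\mathcal H}^2\le\Lambda_*\|\varphi\|_{\mathcal H}^2,\qquad\|\varphi\|_1+\big\||\varphi|\big\|_{\mathcal H}\le C_*\|\varphi\|_{\mathcal H}.\tag{11}$$
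For $n=1$ they hold with $\lambda_*=\lambda$ and $\Lambda_*=\Lambda$, by (A1), (8) and (10). For $n>1$ they are proved in Section 5.

**Lemma 6.** Assume (11). Let $s_i\uparrow t$ and $Q_i=Q(s_i,t)$. For every $q\ge2$, the process $X-X_{s_0}$ satisfies (a)–(c) with constants $\lambda_*,\Lambda_*$ and
$$\varepsilon_i=C\Big[\omega\big(\Phi(t-s_i)^{1/2}\big)+(t-s_i)^{1/2}\Big].$$
Here $C$ depends only on $q$, $C_*$ and the data.

*Proof.* Condition (a) is immediate. Condition (c) follows from $|\theta\cdot\dot D_r|\le KC_*\|\varphi_r^\theta\|_{\mathcal H}$ and the Cauchy–Schwarz inequality.

For (b), write $s=s_i$ and $\eta=\omega(\Phi(t-s)^{1/2})$. For $s\le r\le t$, the Burkholder–Davis–Gundy inequality and (10) give
$$\|u(r,y)-u^s(r,y)\|_{q,s}\le C\Phi(t-s)^{1/2}.$$
Let $\bar\sigma_r(y)$ be a jointly measurable version of $\mathbb E[\sigma_r(y)\mid\mathcal F_s]$, bounded by $\sqrt\Lambda$. Concavity gives $\omega(ah)\le(1+a)\omega(h)$. Since $\sigma(r,y,u^s(r,y))$ is $\mathcal F_s$-measurable,
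$$\|\sigma_r(y)-\bar\sigma_r(y)\|_{q,s}\le2\big\|\omega(|u(r,y)-u^s(r,y)|)\big\|_{q,s}\le C\eta .$$
Apply (9) with $\nu=|\varphi_r^\theta|$, and then (11):
$$\Big\|\,\|\sigma_r^T\varphi_r^\theta\|_{\mathcal H}^2-\|\bar\sigma_r^T\varphi_r^\theta\|_{\mathcal H}^2\Big\|_{q,s}\le C\eta\,\big\||\varphi_r^\theta|\big\|_{\mathcal H}^2\le C\eta\,\|\varphi_r^\theta\|_{\mathcal H}^2 .$$
Integrating over $[s_i,s_j]$ shows that $\theta^TB_{ij}\theta$ is within $C\eta|\theta|^2_{Q_i-Q_j}$ of an $\mathcal F_s$-measurable variable in the norm $\|\cdot\|_{q,s}$. Replacing that variable by $\theta^T\mathbb E_iB_{ij}\theta$ costs at most a factor $2$. ∎

## 4. Proof of Theorem 1

Here $n=1$ and $Q(s,t)=\Phi(t-s)I$. Given $s<t$, define $s_i$ by $\Phi(t-s_i)=\rho^i\Phi(t-s)$. Then (4) holds. By Lemma 6 and (10),
$$\sum_i\varepsilon_i\le e(\Phi(t-s)),\qquad e(a):=C\sum_{i\ge0}\Big[\omega\big((\rho^ia)^{1/2}\big)+(\rho^ia)^{1/6}\Big].$$
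The function $e$ is nondecreasing. By the Dini condition it is finite and $e(0+)=0$. Because time is measured by $\Phi$, no rate of decay of $\Phi$ at $0$ is needed.

Proposition 5 with $s=0$ shows that $X_t=u(t,x)-m(t,x)$ has a continuous density $p$ satisfying the upper bound in (2).

For the lower bound, choose $s$ with $\Phi(t-s)=\delta\Phi(t)$. Here $\delta\in(0,1)$ is small, independent of $(t,x)$, and satisfies
$$\frac{1+\delta}{(1-\delta)\lambda}<\frac1\kappa.\tag{12}$$
If $e(\delta\Phi(T))$ is small enough, (5) bounds the conditional density of $X_t-X_s$ below by $c\Phi(t)^{-k/2}$ on the ball of radius $(\delta\Phi(t))^{1/2}$. Hence, for almost every $y$,
$$p(y)\ge c\,\Phi(t)^{-k/2}\,\mathbb P(G_y),\qquad G_y=\{|X_s-y|^2\le\delta\Phi(t)\}.\tag{13}$$

Put $J_r=\|\Gamma_{t-r}\|_{\mathcal H}^2$, $a_r=d\langle M\rangle_r/dr$ and $V=\int_0^sJ_r\,dr=(1-\delta)\Phi(t)$. Then $\lambda J_rI\le a_r\le\Lambda J_rI$ and $|\dot D_r|\le C\sqrt{J_r}$. The process $h_r=a_r^{-1}(J_ry/V-\dot D_r)$ satisfies
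$$\int_0^sh_r^Ta_rh_r\,dr\le\Theta:=\lambda^{-1}\big(|y|/\sqrt V+C\big)^2 .$$
Let $L$ be the stochastic exponential of $\int h\cdot dM$ at time $s$, and let $\tilde{\mathbb P}=L\,\mathbb P$. By Girsanov's theorem, $X_s-y=\tilde M_s$, where $\tilde M$ is a $\tilde{\mathbb P}$-martingale starting at $0$ with the same bracket as $M$.

Let $w=(1-|z|^2)_+$ and $\psi(z)=w^3$. Then $\psi\in C^2$ and
$$\operatorname{tr}(a_r\nabla^2\psi)\ge J_r\,w\,\big(24\lambda(1-w)-6k\Lambda w\big)\ge-CJ_r\psi,$$
because the last bracket is positive for small $w$. Apply Itô's formula to $\psi\big(\tilde M_r/\sqrt{\delta\Phi(t)}\big)$ and integrate the resulting differential inequality. This gives $\tilde{\mathbb P}(G_y)\ge e^{-C/\delta}$.

Since $\|L\|_{1+\delta}\le e^{\delta\Theta/2}$, Hölder's inequality gives
$$e^{-C/\delta}\le e^{\delta\Theta/2}\,\mathbb P(G_y)^{\delta/(1+\delta)}.$$
By (12),
$$\mathbb P(G_y)\ge c\,e^{-(1+\delta)\Theta/2}\ge c'\exp\Big(-\frac{|y|^2}{2\kappa\Phi(t)}\Big).$$
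With (13) and the continuity of $p$, this proves the lower bound. ∎

## 5. Sums of heat kernels

In Sections 5–7 we are in the setting of Theorem 2. For $n>1$ the terms of $\varphi_r^\theta$ may nearly cancel. The next lemma controls this uniformly.

**Lemma 7.** There is $C=C(n,d,k,\beta,T,\lambda,\Lambda)$ with the following property. Let
$$\varphi=\sum_{i=1}^n\theta_i\Gamma_{\tau_i}(\cdot-x_i),\qquad\theta_i\in\mathbb R^k,\quad0<\tau_i\le T.$$
Let $S$ be a measurable matrix field with $\|S\|^2\le\Lambda$ and $\zeta^TS(y)S(y')^T\zeta\ge\lambda|\zeta|^2$ for all $y,y',\zeta$. Then
$$\|\varphi\|_1+\big\||\varphi|\big\|_{\mathcal H}\le C\|S^T\varphi\|_{\mathcal H}.\tag{14}$$

The proof combines a Noetherian argument of the kind used for Bernstein inequalities [RY] with a profile decomposition in the spirit of [G].

*Proof.* Put $\varpi=2d/(2d-\beta)\in(1,2]$. The inclusion $L^\varpi\subset\mathcal H$ is bounded, by the Hardy–Littlewood–Sobolev inequality (trivially for white noise). It is injective because $\mu$ has a positive density.

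**Step 1.** *If the $(\tau_i,x_i)$ range over a compact subset of $(0,\infty)\times\mathbb R^d$, the sums $\varphi$ with $\|\varphi\|_\varpi=1$ form a relatively compact subset of $L^1\cap L^2$.*

Let $\mathbb X$ be the complex Hilbert space with squared norm $\int(|\varphi|^2+|\nabla\varphi|^2)e^{2|y|}dy$. By Rellich's theorem and the weight, it embeds compactly in $L^1\cap L^2$. Write $w=(\theta_i,\tau_i,x_i)_i$. The map $w\mapsto\varphi_w\in\mathbb X$ is holomorphic near any real point $w_0$ with all $\tau_i>0$.

The ring of holomorphic germs at $w_0$ is Noetherian. So the ideal generated by the germs $w\mapsto\chi(\varphi_w)$, $\chi\in\mathbb X^*$, is generated by those of finitely many functionals $\chi_1,\dots,\chi_J$. Therefore $\mathbb X^*$ is the union, over large integers $l$, of the closed convex symmetric sets
$$\Big\{\chi:\ |\chi(\varphi_w)|\le l\sum_{j\le J}|\chi_j(\varphi_w)|\ \text{ whenever }|w-w_0|\le1/l\Big\}.$$
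By Baire's theorem, one of these sets contains a ball about $0$. Thus, near $w_0$,
$$\|\varphi_w\|_{\mathbb X}\le C\sum_{j\le J}|\chi_j(\varphi_w)|.\tag{15}$$

Now take a sequence of nonzero sums $\varphi_{w_l}$. After multiplying by scalars and passing to a subsequence, we may assume $w_l\to w_0$. Along a further subsequence, $\varphi_{w_l}/\|\varphi_{w_l}\|_{\mathbb X}$ converges weakly in $\mathbb X$ and strongly in $L^1\cap L^2$. By (15) the limit is nonzero. Hence the sequence normalized in $L^\varpi$ also converges.

**Step 2.** Suppose that the ratio of the left side of (14) to $\|S^T\varphi\|_{\mathcal H}$ tends to infinity along a sequence $(\varphi_l,S_l)$. Regard $(x_i,\sqrt{\tau_i})$ as points of the hyperbolic upper half-space. Pass to a subsequence along which each pairwise hyperbolic distance is bounded or tends to infinity. Bounded distance partitions the indices into clusters. Write $\varphi_l=\sum_c\varphi_l^c$ accordingly. We may normalize so that $\max_c\|\varphi_l^c\|_\varpi=\|\varphi_l^1\|_\varpi=1$.

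The maps
$$U_{\tau,x}\varphi(y)=\tau^{d/(2\varpi)}\varphi(x+\sqrt\tau\,y)$$
preserve the norms of $L^\varpi$ and $\mathcal H$. They act on the points $(x_i,\sqrt{\tau_i})$ by hyperbolic isometries, and $\|\varphi\|_1=\tau^{\beta/4}\|U_{\tau,x}\varphi\|_1$. If $(\tau,x)$ belongs to cluster $c$, Step 1 shows that $U_{\tau,x}\varphi_l^c$ stays in a compact subset of $L^1\cap L^2$. Since $\tau\le T$, the left side of (14) is bounded along the sequence. It remains to show that $\|S_l^T\varphi_l\|_{\mathcal H}$ does not tend to zero.

Change variables in $\varphi_l$ and $S_l$ using a point of cluster $1$. Along a subsequence, $\varphi_l^1\to\varphi_\infty\ne0$ in $L^\varpi$. For $c\ne1$, the function $|\varphi_l^c|$ arises from a compact subset of $L^\varpi$ by dilations and translations that leave every compact set of parameters. Hence $|\varphi_l^c|\to0$ weakly in $L^\varpi$.

We may also assume that $S_l\to S_\infty$ weak-$*$ in $L^\infty$. The average $\bar S$ of $S_l$ over any ball satisfies $\bar S\bar S^T\ge\lambda I$. This passes to the limit, so $S_\infty S_\infty^T\ge\lambda I$ a.e. by Lebesgue differentiation. Therefore
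$$S_l^T\varphi_l\rightharpoonup S_\infty^T\varphi_\infty\ne0$$
weakly in $L^\varpi$, and hence weakly in $\mathcal H$. So $\liminf\|S_l^T\varphi_l\|_{\mathcal H}>0$, a contradiction. ∎

Lemma 7 with $S=I$ gives the last inequality in (11). For Riesz noise, the first two follow from Lemma 7 with $S=\sigma_r$, together with
$$\|\varphi\|_{\mathcal H}\le\big\||\varphi|\big\|_{\mathcal H},\qquad\|\sigma_r^T\varphi\|_{\mathcal H}\le\sqrt\Lambda\,\big\||\varphi|\big\|_{\mathcal H}.$$
For white noise they follow directly from (A1), with $\lambda_*=\lambda$ and $\Lambda_*=\Lambda$. Thus (11) holds with constants independent of the points.

## 6. Proof of Theorem 2

Fix $0<\kappa<\lambda_*$ and $A>\Lambda_*$. Put $t_*=\max_it_i$, so that $\Sigma=Q(0,t_*)$.

Call $[s,t]\subset[0,t_*]$ *admissible* if no $t_i$ lies in $(s,t)$. On such an interval, only the coordinates of $X$ with $t_i\ge t$ move. Heat kernels with distinct parameters are linearly independent, so $Q(r,t)$ is positive definite on these coordinates for $s\le r<t$. In particular, $\Sigma>0$.

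For $s\le r<r'<t$ we have $\varphi_r^\theta=\Gamma_{r'-r}*\varphi_{r'}^\theta$. Thus $\|\varphi_r^\theta\|_{\mathcal H}$ is nondecreasing in $r$. Consequently (4) holds for
$$s_i=t-\rho^i(t-s),\qquad\rho=1-\lambda_*/(2\Lambda_*).$$
Since $\Phi(r)=cr^{1-\beta/2}$, the sum $\sum\varepsilon_i$ in Lemma 6 is bounded and tends to $0$ with $t-s$, uniformly in the points. So Proposition 5 applies to the moving coordinates on every admissible interval.

**Upper bound.** The conditional law of $X_t-X_s$ given $\mathcal F_s$ is at most $C\gamma_{AQ(s,t)}$. Conditioning successively on at most $n$ admissible intervals gives
$$\operatorname{Law}(X_r)\le C\gamma_{AQ(0,r)}\qquad(0<r\le t_*).\tag{16}$$
For $r=t_*$ this is the upper bound in (3).

**Lower bound.** We use a chaining argument. Let $c_1=\frac12(\lambda_*/\Lambda_*)^{nk/2}$. Take $R$ so large that $\gamma_{\lambda_*I}\{|z|\le R\}\ge\frac12$ in $\mathbb R^{nk}$ and
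$$2R^{-2}\log(2/c_1)\le\tfrac12(\kappa^{-1}-\lambda_*^{-1}).\tag{17}$$
Write $\mathcal B(Q)=Q^{1/2}\{|z|\le R\}$. By (5) there is $\tau_0>0$, independent of the points, such that on each admissible interval of length at most $\tau_0$,
$$\operatorname{Law}(X_t-X_s\mid\mathcal F_s)\ge c_1\mathbf 1_{2\mathcal B(Q)}\,\gamma_{\lambda_*Q},\qquad Q=Q(s,t).\tag{18}$$

Fix $y_0\in\mathbb R^{nk}$. Cut $[0,t_*]$ at the times $t_i$, at the multiples of $\tau_0$, and at the times when $|\Sigma^{-1}y_0|^2_{Q(0,r)}$ first reaches each multiple of $R^2/2$. Let $Q^{(1)},\dots,Q^{(L)}$ be the matrices of the resulting intervals. Their sum is $\Sigma$. For all $y$ in a neighbourhood of $y_0$,
$$Q^{(l)}\Sigma^{-1}y\in\mathcal B(Q^{(l)}),\qquad L\le n+1+T/\tau_0+2R^{-2}|y|^2_{\Sigma^{-1}}.\tag{19}$$

Let $\xi_l$ be independent with laws $\gamma_{\lambda_*Q^{(l)}}$. Put $\Xi=\sum_l\xi_l$ and $\zeta_l=\xi_l-Q^{(l)}\Sigma^{-1}\Xi$. The centred Gaussian vector $(\zeta_l)$ is uncorrelated with $\Xi$, hence independent of it. Convolving the bounds (18) and using (19), we get, for almost every $y$ near $y_0$,
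$$\begin{aligned}p(y)&\ge c_1^L\,g_{\lambda_*\Sigma}(y)\,\mathbb P\big(\zeta_l+Q^{(l)}\Sigma^{-1}y\in2\mathcal B(Q^{(l)})\text{ for all }l\big)\\&\ge c_1^L\,g_{\lambda_*\Sigma}(y)\,\mathbb P\big(\zeta_l\in\mathcal B(Q^{(l)})\text{ for all }l\big).\end{aligned}$$
By Anderson's inequality, adding an independent vector to a centred Gaussian vector cannot increase the probability of a symmetric convex set. So the last probability is at least
$$\mathbb P\big(\xi_l\in\mathcal B(Q^{(l)})\text{ for all }l\big)\ge2^{-L}.$$
Now (17) and (19) give $p(y)\ge c\,g_{\kappa\Sigma}(y)$, with $c$ independent of $y_0$ and of the points. Countably many such neighbourhoods cover $\mathbb R^{nk}$. ∎

## 7. Proof of Corollary 3

We use the following theorem of Dalang, Mueller and Xiao [DMX1, Theorem 6.1 of the arXiv version]: *if $k=(4+2d)/(2-\beta)$, the linear solution $v$ almost surely does not hit a given point of $\mathbb R^k$ at positive times.*

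Put $H=1-\beta/2$, so that $Hk=d+2$. Let $\alpha\le1$ be the Hölder exponent of $\sigma$. We have the standard estimate
$$\|v(t,x)-v(t',x')\|_2\le C\big(|t-t'|^{1/2}+|x-x'|\big)^H.\tag{20}$$
By (11) with $n=2$ and the Burkholder–Davis–Gundy inequality, the same estimate holds in every $L^q$ for the stochastic or Lebesgue convolution of $\Gamma$ with any bounded predictable field. In particular it holds for $u$ away from $t=0$, so $u$ has a continuous version there.

Fix $\tau>0$. Let $s\in[\tau,T-\tau]$ and $x_0\in\mathbb R^d$, and let $\ell>0$ be small. For $a=(r,y)$ put $a_\ell=(s+\ell^2r,\,x_0+\ell y)$. Let $\mathcal D=[1,2]\times[0,1]^d$. Any compact subset of $(0,T)\times\mathbb R^d$ is covered, for a suitable $\tau$, by $O(\ell^{-d-2})$ boxes $\{a_\ell:a\in\mathcal D\}$. So it suffices to prove that, uniformly in $s$ and $x_0$,
$$\mathbb P\big(u(a_\ell)=z\text{ for some }a\in\mathcal D\big)=o(\ell^{d+2}).\tag{21}$$

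Write
$$\ell^{-H}(u(a_\ell)-z)=V(a)+SZ(a)+R(a),$$
where $V(a)=\ell^{-H}(u^s(a_\ell)-z)$, $S=\sigma(u(s,x_0))$ and $Z(a)=\ell^{-H}(v-v^s)(a_\ell)$. The pair $(V,S)$ is $\mathcal F_s$-measurable. The field $Z$ is independent of $\mathcal F_s$, and by scaling it has the law of $v$.

**The remainder.** The field $\ell^HR$ consists of a drift of size $O(\ell^2)$ and the stochastic convolution of $\sigma(u)-S$ after time $s$. Within distance $\sqrt\ell$ of $x_0$, this integrand is $O(\ell^{\alpha H/2})$ in $L^q$. The remaining region contributes less than any power of $\ell$, by the Gaussian tails of $\Gamma$ and the inclusion $L^\varpi\subset\mathcal H$. Thus (9) gives $\|R(a)\|_q\le C\ell^{\alpha H/2}$.

Also $\|R(a)-R(a')\|_q\le C|a-a'|^{H/2}$, by the extension of (20). Taking the geometric mean of these bounds and applying Kolmogorov's criterion gives $\|\sup_{\mathcal D}|R|\|_q\le C_q\ell^{\alpha H/4}$ for all $q$. Hence, for each $\delta>0$,
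$$\mathbb P\big(\sup_{\mathcal D}|R|>\delta\big)=o(\ell^{d+2}).\tag{22}$$

**The past.** Put $\zeta=V(1,0)$ and $\mathcal N=1+\|V-\zeta\|_{C^{d+3}(\mathcal D)}$. We claim that for $q,L\ge1$,
$$\mathbb E\big[\mathcal N^q;\,|\zeta|\le L\big]\le C_qL^k\ell^{d+2}.\tag{23}$$
Since $u^s(t,\cdot)=\Gamma_{t-s}*u(s,\cdot)$ for $t>s$, the field $V$ solves the heat equation. Interior estimates give
$$\mathcal N\le1+C\|V-\zeta\|_{L^1(\mathcal D')},\qquad\mathcal D'=[\tfrac12,3]\times[-1,2]^d.$$
Let $a\in\mathcal D'$, $a\neq(1,0)$. By (16), the law of $(u^s((1,0)_\ell),u^s(a_\ell))$ is at most $C$ times that of a Gaussian pair $(G,G')$ with $cI\le\operatorname{Cov}G\le CI$ and $\|G'-G\|_2\le C\ell^H$. Gaussian regression of $G'-G$ on $G$ gives
$$\mathbb E\big[1+|\ell^{-H}(G'-G)|^q;\ |G-z|\le L\ell^H\big]\le C_q(L\ell^H)^k .$$
Integrating over $a\in\mathcal D'$ proves (23).

**The future.** Let $\Psi_\delta(h,S)=\mathbb P(\min_{\mathcal D}|h+Sv|\le\delta)$ for deterministic $h$ and $S$. Suppose $h\in C^{d+2}(\mathcal D)$ and $S$ is invertible. Extend $S^{-1}h$ to $\tilde h\in C_c^{d+2}((0,\infty)\times\mathbb R^d)$. Then $(\partial_t-\Delta)\tilde h\in L^2(\mathbb R_+;\dot H^{(d-\beta)/2})$, so $\tilde h$ lies in the Cameron–Martin space of $v$. The theorem of [DMX1] therefore gives $\Psi_0(h,S)=0$.

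If $h_j\to h$ uniformly, $S_j\to S$ and $\delta_j\to0$, Fatou's lemma gives $\limsup\Psi_{\delta_j}(h_j,S_j)\le\Psi_0(h,S)$. By the Arzelà–Ascoli theorem, for each $L$,
$$\psi_L(\delta):=\sup\big\{\Psi_\delta(h,S):\|h\|_{C^{d+3}(\mathcal D)}\le2L,\ \lambda I\le SS^T\le\Lambda I\big\}\longrightarrow0\quad(\delta\to0).$$

**Conclusion.** By (22) and independence, the probability in (21) is at most $\mathbb E\Psi_\delta(V,S)+o(\ell^{d+2})$. For $\delta\le1$, the event $\min_{\mathcal D}|V+SZ|\le\delta$ forces $|\zeta|\le\mathcal N+\sqrt\Lambda\sup_{\mathcal D}|Z|$. Markov's inequality gives
$$\Psi_\delta(V,S)\le C\,\mathcal N^{k+1}(1+|\zeta|)^{-k-1}.$$
Sum (23) over dyadic ranges of $|\zeta|$, using $\mathbf 1_{\mathcal N>L}\le\mathcal N/L$. This shows that the event $\{\max(|\zeta|,\mathcal N)>L\}$ contributes at most $CL^{-1}\ell^{d+2}$ to $\mathbb E\Psi_\delta(V,S)$. By (23), its complement contributes at most $CL^k\psi_L(\delta)\ell^{d+2}$. Divide by $\ell^{d+2}$ and let $\ell\to0$, then $\delta\to0$, then $L\to\infty$. This proves (21). ∎

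## 8. Proof of Proposition 4

The failure of Gaussian bounds for merely continuous coefficients is classical for parabolic equations [I]. Here is a direct argument for any non-Dini modulus.

Take $T=1$, $m=b=0$ and $\mu=\delta_0$. The noise is then a single Brownian motion $w$, and $\Phi(t)=t$. Any solution of $dY_t=\sigma(t,Y_t)\,dw_t$, $Y_0=0$, gives a solution $u(t,x)=Y_t$ of (1). With $\tau=1-t$, put
$$\sigma(t,z)^2=1+\eta(\tau)\,\psi(z/\sqrt\tau),\qquad\eta(\tau)=\tfrac13\min\{\omega(\sqrt\tau),1\},\qquad\psi(z)=\min\{z^2-1,1\},$$
with $\sigma>0$ and $\sigma(1,\cdot)=1$. Then $\frac23\le\sigma^2\le\frac43$. By concavity,
$$|\sigma(t,z)-\sigma(t,z')|\le\omega(\sqrt\tau)\min\{1,|z-z'|/\sqrt\tau\}\le\omega(|z-z'|).$$
The coefficient is Lipschitz in $z$, locally uniformly in $t<1$. So $Y$ exists on $[0,1)$, and it extends to $t=1$ as an $L^2$-bounded martingale.

With $Z_t=Y_t/\sqrt\tau$, Itô's formula gives
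$$\frac d{dt}\,\mathbb E\,g_\tau(Y_t)=\frac{\eta(\tau)}{2\tau}\,\mathbb E\big[\psi(Z_t)(Z_t^2-1)\,g_\tau(Y_t)\big].$$
Note that $\psi(z)(z^2-1)\ge0$. Suppose (2) holds. Its lower bound makes the right side at least $c\,\eta(\tau)/\tau$ for $t\in[\frac12,1)$. This is not integrable at $\tau=0$, so $\mathbb E\,g_\tau(Y_t)\to\infty$ as $t\to1$. But the upper bound in (2) gives $\mathbb E\,g_\tau(Y_t)\le C$ on the same interval, a contradiction. ∎

## References

[CHN] L. Chen, Y. Hu, D. Nualart, *Regularity and strict positivity of densities for the nonlinear stochastic heat equation*, arXiv:1611.03909.

[D] R. Dalang, *Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s*, Electron. J. Probab. 4 (1999).

[DKN1] R. Dalang, D. Khoshnevisan, E. Nualart, *Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise*, arXiv:0704.1312.

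[DKN2] R. Dalang, D. Khoshnevisan, E. Nualart, *Hitting probabilities for systems of non-linear stochastic heat equations in spatial dimension $k\ge1$*, arXiv:1206.7003.

[DMX1] R. Dalang, C. Mueller, Y. Xiao, *Polarity of points for Gaussian random fields*, arXiv:1505.05417.

[DMX2] R. Dalang, C. Mueller, Y. Xiao, *Polarity of almost all points for systems of non-linear stochastic heat equations in the critical dimension*, arXiv:2002.08212.

[DNQ] D. Nualart, L. Quer-Sardanyons, *Optimal Gaussian density estimates for a class of stochastic equations with additive noise*, arXiv:0912.3707.

[DP] R. Dalang, F. Pu, *Optimal lower bounds on hitting probabilities for non-linear systems of stochastic fractional heat equations*, arXiv:1810.05386.

[DQ] R. Dalang, L. Quer-Sardanyons, *Stochastic integrals for spde's: a comparison*, Expo. Math. 29 (2011).

[FP] N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).

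[G] P. Gérard, *Description du défaut de compacité de l'injection de Sobolev*, ESAIM Control Optim. Calc. Var. 3 (1998).

[I] A. M. Il'in, *On the fundamental solution for a parabolic equation*, Dokl. Akad. Nauk SSSR 147 (1962).

[K] A. Kohatsu-Higa, *Lower bounds for densities of uniformly elliptic random variables on Wiener space*, Probab. Theory Related Fields 126 (2003).

[LX] C. Y. Lee, Y. Xiao, *Polarity of points for systems of nonlinear stochastic heat equations in the critical dimension*, arXiv:2305.18853.

[NQ] E. Nualart, L. Quer-Sardanyons, *Gaussian estimates for the density of the non-linear stochastic heat equation in any space dimension*, arXiv:1010.2155.

[Q] L. Quer-Sardanyons, *Gaussian upper density estimates for spatially homogeneous SPDEs*, arXiv:1206.3328.

[RY] N. Roytwarf, Y. Yomdin, *Bernstein classes*, Ann. Inst. Fourier 47 (1997).

[SS] Y. Shi, X. Sun, *Gaussian estimates of the density for systems of non-linear stochastic heat equations*, arXiv:1607.01209.

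[SSü] M. Sanz-Solé, A. Süß, *Absolute continuity for SPDEs with irregular fundamental solution*, Electron. Commun. Probab. 20 (2015).
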